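\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem*{introA}{Theorem 3.3 (Spectrum of a Reduction)}
\newtheorem*{introB}{Theorem 3.4 (Existence and Uniqueness)}
\newtheorem*{introC}{Theorem 5.2 (Network Expansions)}

\begin{document}

\title[Isospectral Reductions from One Matrix Product]{Isospectral Graph Reductions, Their Uniqueness, and Network Stability from One Matrix Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bunimovich and Webb on the spectrum of a reduced graph, for arbitrary rational edge weights and with multiplicities. The characteristic matrix is multiplied by one explicit matrix of path sums, and the product is block triangular. No matrix inverse, series expansion, or induction is used. The same path sums give short proofs of the theorems on sequential reductions and on the stability of expanded dynamical networks.
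\end{abstract}

\maketitle

\section{Introduction}

Much of the behavior of a network, such as its stability or its ability to synchronize, is governed by the eigenvalues of a weighted adjacency matrix. Since the networks met in practice are large, one would like to discard vertices without losing track of these eigenvalues. Bunimovich and Webb \cite{BW12} showed how to do so. One keeps a set $S$ of vertices meeting every cycle other than the loops, and replaces the paths through the remaining vertices by edges weighted with rational functions. We state their main theorem \cite[Theorem 3.5]{BW12} informally here, under the number it has in this paper.

\begin{introA}
Reducing a graph divides its characteristic polynomial by that of the discarded subgraph. The eigenvalues that can be gained or lost are therefore determined by the loops at the discarded vertices.
\end{introA}

The proof in \cite{BW12} identifies the reduction with a Schur complement. It does so by an induction over the vertices, which rests on a lemma about iterated Schur complements. Guevara Vasquez and Webb \cite{GW} later took the Schur complement as the definition of the reduction of a matrix. The spectral statement for matrices then follows from Schur's determinant formula, but the statement for graphs still needs the two reductions to be identified \cite[Theorem 2.1]{BW14}.

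The shortest existing route to that identification that we know of is by counting walks (see \cite[Section 3.2]{KSSW} and \cite{Mol} for constant weights). For rational weights, one inverts the discarded block, factors out its diagonal, and expands the rest as a geometric series that terminates by nilpotence. One then reads the matrix powers as sums over walks, matches these walks with the paths in the definition, and applies Schur's formula.

Our proof replaces this chain with one observation and one multiplication. The observation is that a path into $S$ is an edge followed by a shorter path into $S$. Written in matrix form, it says that the characteristic matrix times a certain matrix of determinant one is block triangular, with the reduced graph and the discarded graph on the diagonal. Only elementary properties of determinants are then needed.

The ingredients have a history. Splitting off the first edge is the first-step analysis of Markov chain theory, and the multiplication is the block elimination that underlies Schur's formula. The closest work is that of Duarte and Torres \cite{DT}. They consider path sums that start outside $S$, and they use the recursion (\ref{out}) below to rebuild an eigenvector from its restriction to $S$. Their argument concerns complex weights and a fixed eigenvalue, and does not give algebraic multiplicities. For constant weights and no loops outside $S$, the determinant identity is the older \emph{rome} formula of Block, Guckenheimer, Misiurewicz, and Young \cite{BGMY}, which also rests on elimination. Our contribution is to use the path sums themselves as the multipliers in the elimination, so that nothing has to be solved for or identified afterwards.

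The other principal results announced in the introduction of \cite{BW12} follow quickly, and we prove them as well.

\begin{introB}
The outcome of a sequence of reductions is determined by the vertices that remain. If the weights are bounded at infinity, every nonempty set of vertices can be reached.
\end{introB}

\begin{introC}
Global stability passes from an expansion of a dynamical network to the network itself. The spectral test for stability is at least as strong on the expansion as on the network.
\end{introC}

The paper is arranged as follows. Section 2 fixes notation. Section 3 defines reductions and states the results about them, which are proved in section 4. Section 5 treats network expansions, and section 6 closes with some remarks. No result of the papers cited above is used in the proofs.

\section{Preliminaries}

Let $\mathbb{G}$ be the class of finite directed graphs with edge weights in the field $\mathbb{C}(\lambda)$ of rational functions. A graph $G\in\mathbb{G}$ on $V=\{1,\dots,n\}$ is given by its adjacency matrix $M(G)=(\omega_{ij})$, where $\omega_{ij}\neq0$ exactly when there is an edge from $i$ to $j$. For $S\subseteq V$ we put $\bar S=V-S$ and write $G|_{\bar S}$ for the subgraph induced on $\bar S$.

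A \emph{path} of length $r\geq0$ is a sequence $i_0,\dots,i_r$ of distinct vertices, each joined by an edge to the next. A \emph{cycle} is defined in the same way, except that $r\geq1$ and $i_r=i_0$. A \emph{loop} is a cycle of length one. The length of a path or cycle $\alpha$ is written $|\alpha|$, and $k\alpha$ denotes $\alpha$ with the vertex $k$ placed in front.

Set
\[
A_G=M(G)-\lambda I,\qquad \chi_G=\det A_G\in\mathbb{C}(\lambda).
\]
The \emph{spectrum} $\sigma(G)$ is the multiset of zeros of $\chi_G$ in $\mathbb{C}$, and the \emph{inverse spectrum} $\sigma^{-1}(G)$ is the multiset of its poles. A union of multisets adds multiplicities. A difference subtracts them, with negative values replaced by zero. The empty determinant is $1$, and the zero function vanishes to order $+\infty$ at every point.

\section{Isospectral Graph Reductions}

This section contains the definitions, which are those of \cite{BW12}, and the exact statements. The proofs are deferred to section 4.

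\subsection{Reduction Over a Structural Set}

\begin{definition}\label{structural}
A nonempty set $S\subseteq V$ is a \emph{structural set} of $G$ if\\
(i) the only cycles of $G|_{\bar S}$ are loops; and\\
(ii) $\omega_{kk}\neq\lambda$ in $\mathbb{C}(\lambda)$ for every $k\in\bar S$.
\end{definition}

\begin{definition}\label{reduction}
Let $S$ be a structural set of $G$. A \emph{branch} is a path or cycle $\beta=i_0,\dots,i_r$ with $r\geq1$, with $i_0,i_r\in S$, and with $i_1,\dots,i_{r-1}\in\bar S$. Its \emph{branch product} is
\begin{equation}\label{product}
\mathcal{P}(\beta)=\omega_{i_0i_1}\prod_{\ell=1}^{r-1}\frac{\omega_{i_\ell i_{\ell+1}}}{\lambda-\omega_{i_\ell i_\ell}}.
\end{equation}
The \emph{isospectral reduction} $\mathcal{R}_S(G)$ is the graph on $S$ whose weight from $i$ to $j$ is the sum of $\mathcal{P}(\beta)$ over the branches from $i$ to $j$.
\end{definition}

\begin{theorem}\label{main}\textbf{(Spectrum of a Reduction)}
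Let $S$ be a structural set of $G\in\mathbb{G}$, and put $K=\mathcal{R}_S(G)$ and $H=G|_{\bar S}$. Then
\begin{equation}\label{det}
\chi_G=\chi_K\,\chi_H,\qquad \chi_H=\prod_{k\in\bar S}(\omega_{kk}-\lambda)\neq0.
\end{equation}
Consequently
\begin{equation}\label{spec}
\sigma(K)=\big(\sigma(G)\cup\sigma^{-1}(H)\big)-\big(\sigma(H)\cup\sigma^{-1}(G)\big).
\end{equation}
The shorter formula
\begin{equation}\label{short}
\sigma(K)=\big(\sigma(G)\cup\sigma^{-1}(H)\big)-\sigma(H)
\end{equation}
holds if and only if $\chi_G$ and $\chi_H$ have no common pole in $\mathbb{C}$. In particular, it holds whenever the weights of $G$ are complex numbers.
\end{theorem}

In the arXiv version of \cite{BW12}, formula (\ref{short}) is stated with no condition on poles. Example \ref{poles} shows that one is needed. The general form (\ref{spec}) appears, for matrices, in \cite[Theorem 1]{GW}. Theorem \ref{main} thus contains the original statement in every case where it is true, and the correct statement in the remaining cases.

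\begin{example}\label{poles}
Let $M(G)=\operatorname{diag}(1,1/\lambda)$ and $S=\{1\}$. Then $\sigma(G)=\{1,1,-1\}$, $\sigma(H)=\{1,-1\}$, and $\sigma^{-1}(G)=\sigma^{-1}(H)=\{0\}$. The reduction is a single loop of weight $1$, so $\sigma(K)=\{1\}$, in agreement with (\ref{spec}). The right side of (\ref{short}) is $\{1,0\}$.
\end{example}

\subsection{Sequential Reductions and Equivalence Relations}

A \emph{sequence of reductions} of $G$ is a list $G=G_0,G_1,\dots,G_m$ in which each graph after the first is the reduction of its predecessor over a structural set of that predecessor. Let $\mathbb{G}_\pi\subset\mathbb{G}$ consist of the graphs whose weights $p/q$ satisfy $\deg p\leq\deg q$, that is, stay bounded as $\lambda\to\infty$.

\begin{theorem}\label{unique}\textbf{(Existence and Uniqueness)}
Let $G\in\mathbb{G}$ and let $U\subseteq V$ be nonempty. All sequences of reductions of $G$ that end on the vertex set $U$ end in the same graph $\mathcal{R}_U[G]$. If $G\in\mathbb{G}_\pi$, there is at least one such sequence.
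\end{theorem}

This contains \cite[Theorems 3.8 and 3.9]{BW12}, where uniqueness is stated only for $\mathbb{G}_\pi$. Matrix versions are proved in \cite{GW} by block inversion and in \cite{Mol} by restricting the resolvent. We also obtain \cite[Theorem 3.11]{BW12}.

\begin{corollary}\label{equiv}\textbf{(Spectral Equivalence)}
Let $\tau$ assign to each nonempty $G\in\mathbb{G}_\pi$ a nonempty set $\tau(G)$ of its vertices. Write $G\sim G'$ when $\mathcal{R}_{\tau(G)}[G]$ and $\mathcal{R}_{\tau(G')}[G']$ are isomorphic weighted graphs. Then $\sim$ is an equivalence relation.
\end{corollary}

\section{Proofs}

We begin with the main theorem.

\begin{proof}[Proof of theorem \ref{main}]
Call a path $i_0,\dots,i_r$ with $r\geq0$ a \emph{tail} if it meets $S$ exactly in its last vertex, and give it the weight
\[
\prod_{\ell=0}^{r-1}\frac{\omega_{i_\ell i_{\ell+1}}}{\lambda-\omega_{i_\ell i_\ell}}.
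\]
For $k\in V$ and $j\in S$ let $T_{kj}$ be the total weight of the tails from $k$ to $j$. Thus $T_{kj}=\delta_{kj}$ when $k\in S$.

A branch from $i\in S$ is an edge out of $i$ followed by a tail. So definition \ref{reduction} reads
\begin{equation}\label{in}
\sum_{k\in V}\omega_{ik}T_{kj}=M(K)_{ij}\qquad(i\in S).
\end{equation}
A tail from $i\in\bar S$ is an edge from $i$ to some $k\neq i$ followed by a tail from $k$. Every tail from $k$ can be used here, since one that visited $i$ would close a nonloop cycle in $\bar S$. Hence
\begin{equation}\label{out}
\sum_{k\neq i}\omega_{ik}T_{kj}=(\lambda-\omega_{ii})T_{ij}\qquad(i\in\bar S).
\end{equation}
List the vertices of $S$ first, and let $T_0$ consist of the rows of $T$ indexed by $\bar S$. Equations (\ref{in}) and (\ref{out}) are the first block column of
\begin{equation}\label{key}
A_G\begin{pmatrix}I&0\\ T_0&I\end{pmatrix}=\begin{pmatrix}A_K&*\\ 0&A_H\end{pmatrix},
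\end{equation}
and the second block column is simply that of $A_G$. Taking determinants gives $\chi_G=\chi_K\chi_H$. As $H$ has no cycles but loops, only the identity permutation contributes to $\det A_H$. With definition \ref{structural}(ii), this proves (\ref{det}).

It remains to read off zeros and poles. Let $g$ and $h$ be the orders of $\chi_G$ and $\chi_H$ at a point of $\mathbb{C}$, and write $a^{\pm}=\max(\pm a,0)$. The multiplicity of the point in $\sigma(K)$ is
\[
(g-h)^+=\big((g^++h^-)-(h^++g^-)\big)^+,
\]
which is (\ref{spec}). Its multiplicity on the right side of (\ref{short}) is $(g^+-h)^+$. This differs from $(g-h)^+$ exactly when $g<0$ and $h<0$.
\end{proof}

\begin{example}
Let $G$ have the edges $1\to2$, $2\to1$, $2\to2$, $2\to3$, and $3\to1$, all of weight one, and let $S=\{1\}$. The tails from $2$ are $2,1$ and $2,3,1$, with total weight $t=\frac{\lambda+1}{\lambda(\lambda-1)}$. The reduction is one loop of weight $t$, and (\ref{key}) becomes
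\[
\begin{pmatrix}-\lambda&1&0\\ 1&1-\lambda&1\\ 1&0&-\lambda\end{pmatrix}
\begin{pmatrix}1&0&0\\ t&1&0\\ 1/\lambda&0&1\end{pmatrix}
=\begin{pmatrix}t-\lambda&1&0\\ 0&1-\lambda&1\\ 0&0&-\lambda\end{pmatrix}.
\]
\end{example}

For uniqueness we evaluate one product in two ways, as in the familiar proof that a left inverse equals a right inverse.

\begin{proof}[Proof of theorem \ref{unique}]
Suppose a sequence of reductions takes $G$ to a graph $K$ on $U$. Let $J$ be the $V\times U$ submatrix of the identity matrix. Then there is a $V\times U$ matrix $T$ with
\begin{equation}\label{lift}
A_GT=JA_K,\qquad J^{\top}T=I.
\end{equation}
For one reduction this is the first block column of (\ref{key}). For several, take the product of the matrices $T$ of the individual steps; the product of their matrices $J$ is the present $J$.

The product (\ref{product}) depends only on the weights of the edges of a branch and of the loops at its interior vertices. Reduction therefore commutes with reversing all edges. If a second sequence takes $G$ to $K'$ on $U$, then (\ref{lift}) for the reversed graphs gives, after transposition, a matrix $T'$ with $T'A_G=A_{K'}J^{\top}$ and $T'J=I$. Hence
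\[
A_K=T'JA_K=T'A_GT=A_{K'}J^{\top}T=A_{K'}.
\]

Now let $G\in\mathbb{G}_\pi$ and $k\in V-U$. Since $\omega_{kk}$ is bounded at infinity it is not $\lambda$, so $V-\{k\}$ is a structural set. The reduced weights $\omega_{ij}+\omega_{ik}\omega_{kj}/(\lambda-\omega_{kk})$ are again bounded at infinity. The vertices outside $U$ can thus be removed one after another.
\end{proof}

Corollary \ref{equiv} follows, because $G\mapsto\mathcal{R}_{\tau(G)}[G]$ is now a well defined map and isomorphism is an equivalence relation.

\section{Stability Estimates via Dynamical Network Expansions}

Tails also give a compact treatment of the two expansion theorems of \cite[Section 6]{BW12}. We view the added coordinates as time delays, a connection developed in \cite{BW13}.

Let $X=X_1\times\dots\times X_n$ be a product of nonempty complete metric spaces, with the maximum metric. A \emph{dynamical network} is a map $\mathcal{F}:X\to X$ whose component $\mathcal{F}_j$ is a function of the coordinates in a nonempty set $\mathcal{I}_j$ and satisfies
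\begin{equation}\label{lip}
d\big(\mathcal{F}_j(x),\mathcal{F}_j(x')\big)\leq\sum_{i\in\mathcal{I}_j}\Lambda_{ij}\,d(x_i,x'_i)
\end{equation}
for some constants $\Lambda_{ij}\geq0$. As in \cite[Section 6]{BW12}, any local dynamics is absorbed into $\mathcal{F}$. We set $\Lambda_{ij}=0$ for $i\notin\mathcal{I}_j$, call $\Lambda$ a \emph{Lipschitz matrix} of $\mathcal{F}$, and write $\rho(\Lambda)$ for its spectral radius. The network is \emph{globally stable} if all its orbits converge to one fixed point.

The \emph{graph of interactions} $\Gamma$ has an edge from $i$ to $j$ when $i\in\mathcal{I}_j$. Fix a \emph{complete structural set} $S$, meaning a set that meets every cycle of $\Gamma$, loops included. If $\gamma$ is a tail starting at $i$ and $k\in\mathcal{I}_i$, then $k\gamma$ is a branch when $k\in S$ and a tail otherwise.

\begin{definition}
The \emph{expansion} $\mathcal{X}_S\mathcal{F}$ has a coordinate $y_j\in X_j$ for each $j\in S$. For each branch $\beta$, with first vertex $i$, it has further coordinates $y_{\beta,s}\in X_i$ for $0<s<|\beta|$, and we write $y_{\beta,0}=y_i$. Working from longer sequences to shorter ones, define
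\begin{align*}
\Phi_\beta(y)&=y_{\beta,|\beta|-1}&&\text{for a branch }\beta,\\
\Phi_\gamma(y)&=\mathcal{F}_i\big((\Phi_{k\gamma}(y))_{k\in\mathcal{I}_i}\big)&&\text{for a tail }\gamma\text{ starting at }i.
\end{align*}
Regarding $j\in S$ as a tail of length zero, put
\[
\mathcal{X}_S\mathcal{F}(y)_j=\Phi_j(y),\qquad \mathcal{X}_S\mathcal{F}(y)_{\beta,s}=y_{\beta,s-1}.
\]
\end{definition}

This is the substitution procedure of \cite{BW12}, written as a recursion. We do not need the assumption made there that every vertex lies on a branch.

\begin{theorem}\label{expansion}\textbf{(Network Expansions)}\\
(i) If $\mathcal{X}_S\mathcal{F}$ is globally stable, then so is $\mathcal{F}$.\\
(ii) For each Lipschitz matrix $\Lambda$ of $\mathcal{F}$ there is a Lipschitz matrix $\tilde\Lambda$ of $\mathcal{X}_S\mathcal{F}$ with $\rho(\tilde\Lambda)=\rho(\Lambda)$.
\end{theorem}

\begin{proof}
(i) Let $x(m)$, $m\geq0$, be an orbit of $\mathcal{F}$. For $m\geq n$ put $y_j(m)=x_j(m)$ and $y_{\beta,s}(m)=x_i(m-s)$, where $i$ is the first vertex of $\beta$. For every branch or tail $\alpha$ starting at a vertex $i$,
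\[
\Phi_\alpha(y(m))=x_i(m+1-|\alpha|).
\]
Indeed, this holds for branches by definition, and the recursion carries it from the sequences $k\gamma$ to the tail $\gamma$. Taking $\alpha=j\in S$ shows that $y(m)$ is an orbit of the expansion. So for $j\in S$ the coordinate $x_j(m)$ has a limit that does not depend on $x(0)$.

Since $\Gamma|_{\bar S}$ has no cycles, we can order $\bar S$ so that each $\mathcal{I}_i$ with $i\in\bar S$ contains only vertices of $S$ and vertices preceding $i$. By continuity, each remaining coordinate in turn has a limit independent of $x(0)$. All orbits therefore converge to one point, which is fixed because $\mathcal{F}$ is continuous.

(ii) Let $w(\alpha)$ be the product of the entries of $\Lambda$ along the edges of $\alpha$. Given $y$ and $y'$, put $D_\alpha=w(\alpha)\,d(\Phi_\alpha(y),\Phi_\alpha(y'))$. For a tail $\gamma$ starting at $i$, inequality (\ref{lip}) gives $D_\gamma\leq\sum_{k\in\mathcal{I}_i}D_{k\gamma}$. Starting from $\gamma=j$ and repeating until only branches remain, we get
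\[
d\big(\Phi_j(y),\Phi_j(y')\big)\leq\sum_{\beta\text{ ending at }j}w(\beta)\,d\big(y_{\beta,|\beta|-1},y'_{\beta,|\beta|-1}\big).
\]
We may thus take for $\tilde\Lambda$ the adjacency matrix of the graph in which each branch $\beta$ is replaced by its own chain of $|\beta|$ edges, with weights $1,\dots,1,w(\beta)$. Edges of weight zero are omitted.

The graphs of $\Lambda$ and $\tilde\Lambda$ have no cycles outside $S$. They have the same reduction over $S$, since in both the branch $\beta$ contributes $w(\beta)\lambda^{1-|\beta|}$. By (\ref{det}) their characteristic polynomials agree up to a sign and a power of $\lambda$. Hence $\rho(\tilde\Lambda)=\rho(\Lambda)$.
\end{proof}

If $\rho(\Lambda)<1$ then $\Lambda^m\to0$, so some iterate of $\mathcal{F}$ is a contraction and $\mathcal{F}$ is globally stable. By theorem \ref{expansion} this test may be run on an expansion instead, and it succeeds there whenever it succeeds on $\mathcal{F}$.

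\section{Concluding Remarks}

The main theorem comes down to equation (\ref{key}). One of its blocks is the definition of the reduced graph, and another is the removal of the first edge of a path. The same equation recovers the matrix description of a reduction. Writing $M=M(G)$, the zero block gives $T_0=-A_H^{-1}M_{\bar SS}$, and so $M(K)=M_{SS}-M_{S\bar S}A_H^{-1}M_{\bar SS}$. The identification with a Schur complement, which is the laborious step in \cite{BW12}, is here a by-product.

Finally, the derivation of (\ref{key}) divides only by the scalars $\lambda-\omega_{kk}$ with $k\in\bar S$. The identity $\chi_G=\chi_K\chi_H$ therefore holds, with the same proof, over any commutative ring in which these are units.

\end{document}
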